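# Action Functional from the Mean Motion of a Particle with Damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Caldeira-Leggett action follows from the damped equation of motion, with no model of the environment and no weak-coupling assumption. We consider a quantum particle in equilibrium with an arbitrary environment, at zero or finite temperature. Suppose that its mean position obeys the damped Newton equation in every time-dependent potential, and that after a strong kick its fluctuations grow more slowly than its displacement. Then all its correlation functions are exactly those of the Caldeira-Leggett model. The condition on the fluctuations is not needed if the equation holds for spin-dependent forces. We also determine when uniform forces suffice: at finite temperature, they do if and only if the Paley-Wiener integral of the friction spectrum diverges. For Ohmic friction it converges, and we construct a solvable system which obeys the damped equation under every uniform force but has a different action.

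## I. Introduction

A friction term is often all that is known about the environment of a macroscopic variable, whether it is the position of an impurity, the flux in a circuit or the phase across a Josephson junction. Such a term describes the average motion. Quantum tunneling and equilibrium fluctuations require an action functional, which contains much more information.

Several constructions of this functional are available. Bateman in 1931 added a second coordinate [1], and Caldirola in 1941 used a time-dependent Lagrangian [2]. In 1981 Caldeira and Leggett, building on Feynman and Vernon [3], eliminated a bath of harmonic oscillators. They argued that such a bath represents any environment whose degrees of freedom are each weakly perturbed [4]. Leggett extended the resulting rule to arbitrary linear dissipation [5]. Another line of work postulates an operator Langevin equation with an additive random force. Benguria and Kac examined perturbatively the link between Gaussian noise and equilibrium in this equation [6], and Ford, Lewis and O'Connell showed that every such passive equation is realized by oscillators [7]. The Gaussian bath remains the usual starting point [8, 9].

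Floerchinger related dissipative equations to effective actions by analytic continuation [10]. De Bettin, Cappellaro and Salasnich [11] obtained the Caldeira-Leggett action without a bath, by replacing $\omega$ with $|\omega|$ in the Fourier transform of the damped equation. This prescription produces an action, but it does not show that a quantum system obeying the equation must have that action. The distinction matters: a tunnel junction and a resistor can exert the same mean friction along a prescribed trajectory and still have different actions [12, 13].

In this paper we prove that the damped equation, imposed only on the mean position of the quantum particle, does determine the action, provided that it holds for a large enough class of forces. In Section II we state our assumptions. In Section III we reduce the problem to a property of the position commutator. In Section IV we derive this property from the damped equation. In Section V we find exactly when uniform forces are enough.

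## II. Mean Motion in a Thermal Environment

We set $\hbar=k_B=1$. A particle of mass $m$ is held in a trap $kq^2/2$, with $k>0$, and is driven by an additional potential $U(q,t)$. The damped equation for its mean position is

$$
m\frac{d^2\langle q\rangle_U}{dt^2}+\int_{-\infty}^{t}ds\,\gamma(t-s)\frac{d\langle q\rangle_U}{ds}+k\langle q\rangle_U=-\Big\langle\frac{\partial U}{\partial q}\Big\rangle_U . \tag{1}
$$

Ohmic friction, the case of Ref. [11], corresponds to a constant Laplace transform $\hat\gamma(z)=\gamma$. We allow any passive friction law without undamped modes. By this we mean that the causal Green function of Eq. (1) and its Laplace transform have the form

$$
G(t)=\int_0^\infty d\nu\,w(\nu)\frac{\sin\nu t}{\nu},\qquad
\hat G(z)=\frac{1}{mz^2+z\hat\gamma(z)+k}=\int_0^\infty\frac{w(\nu)\,d\nu}{z^2+\nu^2}, \tag{2}
$$

with $w\ge0$, $\int w\,d\nu=1/m$ and $\int w\,\nu^{-2}d\nu=1/k$. In particular $G(t)=t/m+o(t)$, so that $G>0$ on some interval $(0,\delta)$. In terms of the spectral function $J(\nu)=\nu\,\mathrm{Re}\,\hat\gamma(0^+-i\nu)$,

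$$
w(\nu)=\frac{2}{\pi}\,\nu J(\nu)\,|\hat G(0^+-i\nu)|^2 . \tag{3}
$$

The particle and its environment are jointly in equilibrium at inverse temperature $0<\beta\le\infty$, in the standard sense for infinite systems [14]. The state is a vector $\Omega$, and we write $\langle B\rangle=\langle\Omega|B|\Omega\rangle$. The position $q(t)=e^{iLt}qe^{-iLt}$ is self-adjoint, and $\Omega$ is the only invariant vector of $e^{iLt}$, up to a factor.

By a *polynomial* we mean a polynomial $B$ in the operators $q(t)$ at finitely many times, and we call $B\Omega$ a polynomial vector. We assume that these vectors exist and that the correlation functions are continuous and polynomially bounded in the times.

Equilibrium at finite $\beta$ is expressed by the Kubo-Martin-Schwinger (KMS) condition. For any two polynomials there is a finite complex measure $\mu$ such that

$$
\langle BB'(t)\rangle=\int e^{i\nu t}d\mu(\nu),\qquad
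\langle B'(t)B\rangle=\int e^{i\nu t}e^{-\beta\nu}d\mu(\nu). \tag{4}
$$

For $\beta=\infty$ one assumes instead $L\ge0$. The first function then contains only frequencies $\nu\ge0$, and the second only $\nu\le0$.

Two consequences will be used repeatedly. First, $\langle BB'(t)\rangle$ is the continuous boundary value of a function analytic in $0<\mathrm{Im}\,t<\beta$. If it vanishes on an interval, it vanishes for all $t$. Second,

$$
\langle[B,B'(t)]\rangle=0\ \text{ for all }t\quad\Longrightarrow\quad\langle BB'(t)\rangle=\langle B\rangle\langle B'\rangle . \tag{5}
$$

Indeed, the hypothesis forces $\mu$ to be concentrated at $\nu=0$, where only $\Omega$ contributes.

We drive the particle by kicks, $U=-\sum_j\lambda_jP_j(q)\,\delta(t-u_j)$, with real polynomials $P_j$ and times $u_1\le\dots\le u_n$. In the interaction picture they prepare the states $\psi_j=e^{i\lambda_jP_j(q(u_j))}\psi_{j-1}$, with $\psi_0=\Omega$. For $t>u_n$, Eq. (1) reads

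$$
\langle\psi_n|q(t)|\psi_n\rangle=\sum_{j=1}^n\lambda_j\,G(t-u_j)\,\langle\psi_{j-1}|P_j'(q(u_j))|\psi_{j-1}\rangle . \tag{6}
$$

The case $n=0$ gives $\langle q\rangle=0$. A kick with $P(q)=q$ is called *uniform*.

As usual in response theory, we assume that position operators and the kicks under consideration can be applied repeatedly to $\Omega$, and that matrix elements can be differentiated with respect to the $\lambda_j$ under the bracket. No particular form is assumed for the environment or for its coupling to the particle.

## III. The Caldeira-Leggett Action

For $t>s$ we define the Hermitian polynomial

$$
A(t,s)=i[q(t),q(s)]-G(t-s). \tag{7}
$$

In the Caldeira-Leggett model the Heisenberg equations are linear and $A=0$. We first recall why, conversely, $A=0$ fixes the action. This part of the argument is standard [14, 15].

The relations $\langle q\rangle=\langle A\rangle=0$ and the equilibrium condition already determine the two-point function:

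$$
\langle q\,q(t)\rangle=\int_{-\infty}^{\infty}d\nu\,\rho(\nu)e^{i\nu t},\qquad
\rho(\nu)=\frac{w(|\nu|)}{2\nu\,(1-e^{-\beta\nu})}. \tag{8}
$$

Suppose now that $A=0$ on polynomial vectors for all $t>s$. Let $B=q(t_1)\cdots q(t_n)$, let $B_j$ be the same product without its $j$-th factor, and put $B_0=\sum_j\langle B_j\rangle q(t_j)$. Since all commutators are numbers, $\langle[B-B_0,q(t)]\rangle=0$. Equation (5) then gives

$$
\langle B\,q(t)\rangle=\sum_{j=1}^n\langle q(t_j)q(t)\rangle\langle B_j\rangle , \tag{9}
$$

which is Wick's rule. All correlation functions therefore coincide with those of the Caldeira-Leggett model with the same friction.

The Gaussian growth of the moments makes every polynomial vector analytic for $q(t)$. The identification thus extends to the unitaries $e^{ifq(t)}$, and hence to all bounded functions of the positions.

At the Matsubara frequencies $\omega_n=2\pi n/\beta$, Eq. (8) gives

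$$
\int_0^\beta d\tau\,e^{i\omega_n\tau}\langle q\,q(i\tau)\rangle=\int_0^\infty\frac{w(\nu)\,d\nu}{\nu^2+\omega_n^2}=\hat G(|\omega_n|). \tag{10}
$$

This is the origin of the substitution $\omega\to|\omega|$. The imaginary-time correlation functions are the moments of the Gaussian measure with covariance (10). A bounded static addition $U(q)$ to the trap multiplies this measure by $e^{-\int U d\tau}$, by the Feynman-Kac formula [16]. With $V=kq^2/2+U$ and $q_n=\int_0^\beta e^{i\omega_n\tau}q(\tau)\,d\tau$, the action is

$$
S_E=\int_0^\beta d\tau\Big(\frac m2\dot q^2+V(q)\Big)+\frac1{2\beta}\sum_n|\omega_n|\,\hat\gamma(|\omega_n|)\,|q_n|^2 . \tag{11}
$$

At $\beta=\infty$ the sum becomes an integral. For Ohmic friction the last term is then

$$
\frac{\gamma}{4\pi}\int d\tau\int d\tau'\,\frac{\big(q(\tau)-q(\tau')\big)^2}{(\tau-\tau')^2}. \tag{12}
$$

The kernel is positive, as in Ref. [4]; Ref. [11] prints it with the opposite sign.

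We next show that $A=0$ can be tested using only times in the past, by the argument of Reeh and Schlieder [17]. Fix $t>s$ and suppose that, for all $l,n\ge0$,

$$
\langle q(v_l)\cdots q(v_1)\,A(t,s)\,q(u_1)\cdots q(u_n)\rangle=0
\quad\text{whenever}\quad s>v_1>\dots>v_l>u_1>\dots>u_n>s-\delta . \tag{13}
$$

Take as variables $u_1$, $v_1$ and the differences $u_j-u_{j-1}$, $v_j-v_{j-1}$. The allowed region contains an open box in these variables. Changing one variable rigidly translates a block of operators at the right or left end of the product. The dependence on it therefore has the form $\langle BB'(x)\rangle$, or the complex conjugate of this form.

By analyticity we can remove the restrictions on the variables one at a time. All matrix elements of $A$ between polynomial vectors then vanish. Since $A$ maps such vectors into such vectors, $A=0$ on them. Thus Eq. (13), for all $t>s$, implies the action (11).

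## IV. Derivation of the Action Functional from the Damped Equation

Derivatives of a mean value with respect to kicks give nested commutators. Equation (13), however, contains ordinary products. The task of this Section is to pass from the former to the latter.

### A. Scalar potentials

Besides Eq. (6), we use one condition, which expresses that large motions are classical. After a uniform kick of strength $f$ at time $u$, the classical displacement is $fG(t-u)$. Put $\Delta q(t)=q(t)-fG(t-u)$. We require that, for some fixed $0\le\theta<1$,

$$
\big\|\Delta q(t_1)\cdots\Delta q(t_n)\,e^{ifq(u)}\phi\big\|=O(f^{\theta n})\qquad(f\to\infty). \tag{14}
$$

This must hold for every $n$, all $t_j>u$, and every vector $\phi$ obtained from $\Omega$ by kicks and position operators. The implied constant may depend on all of these.

Let $\mathcal N_s$ be the linear space of polynomials whose mean vanishes in every state prepared by kicks at times not later than $s$, including $\Omega$ itself. For $u\le s$ we have $\mathcal N_s\subset\mathcal N_u$. Differentiating with respect to a last kick at time $u$ gives

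$$
Z\in\mathcal N_u\quad\Longrightarrow\quad[Z,q(u)^n]\in\mathcal N_u\quad(n\ge1). \tag{15}
$$

*Reordering at one time.* Let $x$ and $y$ denote left and right multiplication by $q(u)$. By Eq. (15), $\mathcal N_u$ is invariant under every $x^n-y^n$, and so under sums and products of these maps.

These sums and products include every polynomial in $x,y$ that is divisible by $x-y$. To see this, use induction on the degree, degree one being immediate. If $R$ is homogeneous of degree $n\ge2$ and divisible by $x-y$, there is a constant $c$ for which $R-c(x^n-y^n)$ is divisible by $(x-y)^2$. This difference equals $(x-y)R'$, where $R'$ has degree $n-1$ and is again divisible by $x-y$, which completes the induction.

In particular, for $Z\in\mathcal N_u$ and $a,b\ge0$,

$$
[Z,q(u)]\,q(u)^b\in\mathcal N_u,\qquad q(u)^aZ\,q(u)^b-Z\,q(u)^{a+b}\in\mathcal N_u . \tag{16}
$$

*Use of the damped equation.* Add a last kick with $P=q^{n+1}$ at time $s$ and differentiate Eq. (6) with respect to its strength, at zero. We find that

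$$
i[q(t),q(s)^{n+1}]-(n+1)G(t-s)\,q(s)^n=\sum_{j=0}^nq(s)^jA(t,s)\,q(s)^{n-j}
$$

belongs to $\mathcal N_s$. The case $n=0$ gives $A\in\mathcal N_s$. By Eq. (16), every term of the sum then differs from $A\,q(s)^n$ by an element of $\mathcal N_s$. Hence

$$
A(t,s)\,q(s)^n\in\mathcal N_s\qquad(n\ge0). \tag{17}
$$

*Transfer to an earlier time.* Let $Y$ be a polynomial in positions at times not earlier than $s$, and let $0<s-u<\delta$. We claim that

$$
Y\,q(s)^j\in\mathcal N_s\ \text{ for all }j\ge0\quad\Longrightarrow\quad q(u)^a\,Y\,q(u)^b\in\mathcal N_u\ \text{ for all }a,b\ge0 . \tag{18}
$$

Let $\psi$ be prepared by kicks up to time $u$. The state $\psi_f=e^{ifq(u)}\psi$ is of the same kind. For fixed $b$ define

$$
M_j=\langle\psi_f|\,Y\,q(s)^j\,q(u)^b\,|\psi_f\rangle . \tag{19}
$$

The derivative of $M_j$ with respect to $f$ is the mean of $i[Yq(s)^j,q(u)]\,q(u)^b$ in $\psi_f$. It vanishes by Eq. (16), so $M_j$ does not depend on $f$. The binomial formula gives

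$$
\big\langle Y^\dagger\psi_f\,\big|\,\Delta q(s)^n\,e^{ifq(u)}q(u)^b\psi\big\rangle=\sum_{j=0}^n\binom nj M_j\,\big(-fG(s-u)\big)^{n-j}. \tag{20}
$$

The right side is a polynomial in $f$, in which $f^n$ has coefficient $(-G(s-u))^nM_0$.

If $N$ is the degree of $Y$, Eq. (14) implies $\|Y^\dagger\psi_f\|=O(f^N)$. By the Cauchy-Schwarz inequality and Eq. (14) again, the left side of Eq. (20) is $O(f^{N+\theta n})$. Choosing $n>N/(1-\theta)$ and recalling that $G(s-u)>0$, we obtain $M_0=0$.

Since $\psi$ was arbitrary, $Yq(u)^b\in\mathcal N_u$ for every $b$. The second relation in Eq. (16) now gives the claim (18).

*Iteration.* The conclusion of Eq. (18) says that both $q(u)Y$ and $Yq(u)$ satisfy its hypothesis, with $u$ in place of $s$. By Eq. (17) we may start from $Y=A(t,s)$. We attach $q(v_1),\dots,q(v_l)$ successively on the left, and then $q(u_1),\dots,q(u_n)$ on the right. The resulting polynomial has zero mean in $\Omega$, which is Eq. (13).

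### B. Spin-dependent forces

Condition (14) can be dispensed with if the particle carries a spin $1/2$ that is not coupled to the environment. Take the initial state $\Omega\otimes|{\uparrow}\rangle$ and kicks $e^{i\lambda\sigma_aq(u)}$, where $\sigma_0=1$ and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. The damped equation becomes

$$
\langle\psi_n|q(t)|\psi_n\rangle=\sum_{j=1}^n\lambda_j\,G(t-u_j)\,\langle\psi_{j-1}|\sigma_{a_j}|\psi_{j-1}\rangle . \tag{21}
$$

We use the known fact that a qubit probe gives access to anticommutators as well as commutators [18, 19].

Define $\mathcal N_s$ with these kicks, allowing spin matrices as coefficients. Differentiating Eq. (21) with respect to the last kick gives $\sigma_aA(t,s)\in\mathcal N_s$ for $a=1,2,3$.

Suppose that $\sigma_aY\in\mathcal N_s$ for $a=1,2,3$, where $Y$ contains no spin matrices. For $u\le s$, the space $\mathcal N_u$ then contains

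$$
[\sigma_aY,q(u)]=\sigma_a[Y,q(u)],\qquad[\sigma_1Y,\sigma_2q(u)]=i\sigma_3\{Y,q(u)\}, \tag{22}
$$

and the cyclic permutations of the second expression. It therefore contains $\sigma_aYq(u)$ and $\sigma_aq(u)Y$ for $a=1,2,3$. Iterating as before and using $\langle{\uparrow}|\sigma_3|{\uparrow}\rangle=1$, we again obtain Eq. (13).

### C. The result

The converse statements are immediate. In the Caldeira-Leggett model a kick transforms $q(t)$ into $q(t)+\lambda G(t-u)P'(q(u))$, or into $q(t)+\lambda G(t-u)\sigma_a$. Equations (6) and (21) follow, and so does Eq. (14) with $\theta=0$. We have proved the following.

**Result 1.** *Under the assumptions of Section II, for every friction law (2) and every $0<\beta\le\infty$, the following are equivalent:*

1. *The mean position obeys Eq. (6) for all polynomial kicks, and condition (14) holds.*
2. *With a spin $1/2$ attached, the mean position obeys Eq. (21) for all spin-dependent uniform kicks.*
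3. *All position correlation functions are those of the Caldeira-Leggett model, with the Euclidean action (11).*

The analyticity used after Eq. (13) is a quantum property. A classical particle whose velocity is redrawn from the Maxwell distribution at rate $\gamma/m$ [20] obeys the Ohmic mean equation under any force, even one chosen from a record of its past. Its paths are nevertheless not Gaussian.

## V. Uniform Forces and the Paley-Wiener Integral

We now assume Eq. (6) only for uniform kicks. Whether this determines the action depends on

$$
\Lambda=\int_0^\infty d\nu\,\frac{\ln w(\nu)}{1+\nu^2}, \tag{23}
$$

which is either finite or $-\infty$. The same integral decides whether a stationary Gaussian process can be predicted exactly from its past [21].

The function $z\hat G(z)$ has positive real part for $\mathrm{Re}\,z>0$, so $\ln|\hat G(0^+-i\nu)|$ is integrable with this weight. By Eq. (3), $w$ may thus be replaced by $J$ in testing convergence. The integral is finite for Ohmic and Drude friction, and it diverges for an exponential cutoff, $J=\gamma\nu e^{-\nu/\nu_c}$.

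We need two classical facts about Hardy spaces [21].

- If $r\in L^1(\mathbb R)$ is nonzero and its Fourier transform vanishes on a half-line, then $\int\ln|r|\,(1+\nu^2)^{-1}d\nu>-\infty$.
- Every even nonnegative $r\in L^2(\mathbb R)$ for which this integral is finite equals $|\hat h|$, for some real $h\in L^2$ supported on $[0,\infty)$.

### A. Divergent integral

Let $\Lambda=-\infty$ and $\beta<\infty$. For any vectors $\Phi_1,\Phi_2$, consider

$$
F(u)=\langle\Phi_1|q(u)\Omega\rangle+\langle q(u)\Omega|\Phi_2\rangle . \tag{24}
$$

By Eq. (8) and the spectral theorem, $F$ is the Fourier transform of a function $r\in L^1$ satisfying

$$
|r(\nu)|^2\le p(\nu)\,\big(\rho(\nu)+\rho(-\nu)\big)=p(\nu)\,\frac{w(|\nu|)}{2|\nu|}\coth\frac{\beta|\nu|}{2},
$$

with $p\in L^1$. Since $\ln p\le p$, the logarithmic integral of $r$ is $-\infty$. Hence $F$ vanishes identically if it vanishes on a half-line.

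The first and third derivatives of Eq. (6) give, with $A=A(t,s)$,

$$
\langle A\rangle=0,\qquad\big\langle[[A,q(u)],q(v)]\big\rangle=0\quad(v<u<s). \tag{25}
$$

As a function of $v$, the second expression has the form (24), so it vanishes for all $v$. Equation (5) and $\langle q\rangle=0$ then give

$$
\langle A\,q(u)\,q(v)\rangle-\langle q(u)\,A\,q(v)\rangle=0\qquad(u<s,\ v\in\mathbb R). \tag{26}
$$

To remove the restriction on $u$, integrate the left side against a function $g(v)$ whose Fourier transform is smooth and compactly supported. The KMS condition gives

$$
\int dv\,g(v)\,\langle A\,q(u)\,q(v)\rangle=\int dv\,g(v+i\beta)\,\langle q(v)\,A\,q(u)\rangle .
$$

As a function of $u$, the integrated expression therefore has the form (24), with

$$
\Phi_1=\int dv\,\overline{g(v+i\beta)}\,A\,q(v)\Omega,\qquad\Phi_2=-\int dv\,g(v)\,A\,q(v)\Omega .
$$

It vanishes for $u<s$, and hence for all $u$. Since $g$ is arbitrary, Eq. (26) holds for all $u$ and $v$.

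Taking the complex conjugate of Eq. (26) and exchanging $u$ and $v$, we find $\langle q(u)q(v)A\rangle=\langle q(u)Aq(v)\rangle$. Thus $\langle[A,q(u)q(v)]\rangle=0$ for all $u,v$. By Eq. (5),

$$
\langle A\,q(u)\,q(v)\rangle=\langle A\rangle\langle q(u)q(v)\rangle=0 .
$$

Because $A$ is a quadratic expression in the positions plus a constant, $\|A\Omega\|^2=\langle A^2\rangle=0$.

Finally, $A\Omega=0$ implies $\langle B'(x)BA\rangle=0$ for all polynomials $B,B'$ and all $x$. Equation (4) then gives $\langle BAB'\rangle=0$. Hence $A=0$ on polynomial vectors, and the action is (11).

### B. Convergent integral

Let $\Lambda>-\infty$ and $0<\beta\le\infty$. We construct a counterexample. It is inspired by coherent conductors, whose mean current is linear although their noise is not Gaussian [13, 22].

Choose a real function $h$, supported on $[0,\infty)$, with

$$
|\hat h(\nu)|^2=\frac{\pi^2w(|\nu|)}{2\nu^2},\qquad\hat h(\nu)=\int dx\,e^{-i\nu x}h(x). \tag{27}
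$$

The two sum rules for $w$ show that $h$ lies in the Sobolev space $H^1(\mathbb R)$. It is therefore continuous, with $h(0)=0$. For Ohmic friction one can take $h(x)=\sqrt{\pi\gamma}\,G(x)$ for $x\ge0$.

Consider a free two-component chiral fermion $\chi(x)$, with one-particle Hamiltonian $-i\partial_x$, in equilibrium at zero chemical potential. The equilibrium vector is the only invariant one, because the one-particle spectrum is absolutely continuous. For real $\varphi\in H^1$ define the spin currents

$$
I_a(\varphi)=\int dx\,\varphi(x):\!\chi^\dagger(x)\sigma_a\chi(x)\!: .
$$

We use their standard properties [23]. They are self-adjoint, have zero mean, and have a common invariant domain containing $\Omega$. Their exponentials implement local spin rotations. Their correlation functions satisfy the equilibrium condition and are continuous multilinear functions of the test functions in $H^1$. Time evolution replaces $\varphi(x)$ by $\varphi(x+t)$, and

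$$
\langle I_a(\varphi)I_b(\eta)\rangle=\frac{\delta_{ab}}{2\pi^2}\int d\nu\,\frac{\nu\,\overline{\hat\varphi(\nu)}\,\hat\eta(\nu)}{1-e^{-\beta\nu}}, \tag{28}
$$

$$
[I_a(\varphi),I_b(\eta)]=2i\epsilon_{abc}I_c(\varphi\eta)-\frac{i}{\pi}\delta_{ab}\int dx\,\varphi\,\eta' . \tag{29}
$$

We define the coordinate

$$
q(t)=I_3(h_t^-)+I_1(h_t^+),\qquad h_t^\pm(x)=h\big(\pm(x+t)\big). \tag{30}
$$

By Eqs. (27) and (28), its two-point function is exactly (8).

The function $h_t^-$ is supported on $x\le-t$, and $h_t^+$ on $x\ge-t$. For $t>s$ we thus have $h_t^-h_s^+=0$, and Eq. (29) gives

$$
A(t,s)=2I_2(h_t^+h_s^-). \tag{31}
$$

Let $\mathcal V_s$ be the space of operators $I_1(\varphi_1)+I_2(\varphi_2)$ whose test functions are supported on $x\le-s$. It contains $A(t,s)$, and all its elements have zero equilibrium mean.

For $u\le s$, the function $h_u^+$ vanishes on $x\le-s$. For test functions supported there, Eq. (29) gives

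$$
i[I_1(\varphi),q(u)]=2I_2(\varphi h_u^-),\qquad i[I_2(\varphi),q(u)]=-2I_1(\varphi h_u^-). \tag{32}
$$

A uniform kick of strength $f$ at time $u$ therefore rotates $(\varphi_1,\varphi_2)$ pointwise by the angle $2fh_u^-(x)$, and maps $\mathcal V_s$ into itself. Moreover,

$$
e^{-ifq(s)}q(t)\,e^{ifq(s)}=q(t)+fG(t-s)+\int_0^fdf'\,e^{-if'q(s)}A(t,s)\,e^{if'q(s)} . \tag{33}
$$

The last term lies in $\mathcal V_s$, so its mean vanishes after any earlier uniform kicks. Induction on the number of kicks proves Eq. (6) for uniform kicks of arbitrary strength.

On the other hand, $h_t^+h_s^-$ takes the value $h((t-s)/2)^2$ at $x=-(t+s)/2$, which is nonzero for some $t>s$. Equations (28) and (31) then give $\langle A^2\rangle>0$, whereas Wick's rule would give zero. The four-point function thus differs from the Caldeira-Leggett one. So does its imaginary-time counterpart, from which it is recovered by analytic continuation.

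The coordinate (30) still has the short-time commutator of a particle of mass $m$. In the Ohmic case $\|h_t^+h_s^-\|_{H^1}=O((t-s)^{3/2})$, so that $i[q(t),q(s)]=(t-s)/m+o(t-s)$ on polynomial vectors.

We have proved the following.

**Result 2.** *Let $0<\beta<\infty$. Under the assumptions of Section II, the damped equation for uniform forces implies the Caldeira-Leggett action if and only if $\Lambda=-\infty$. When $\Lambda=-\infty$, its validity through third order in the force is sufficient. When $\Lambda$ is finite, the coordinate (30) obeys the equation exactly and is not Gaussian. This counterexample also exists at $\beta=\infty$.*

## VI. Conclusions

The rule $\omega\to|\omega|$ of Ref. [11] gives an action compatible with the damped equation. We have shown when that action is the only possible one. Equilibrium and the mean equation in time-dependent potentials, with classical behaviour after strong kicks, determine every correlation function of the particle. The same is true of equilibrium and the mean equation for spin-dependent forces. Gaussian noise and the equivalence with an oscillator bath are consequences of these hypotheses, at any strength of the damping.

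The class of forces matters. For Ohmic friction, even an exact knowledge of the mean response to all uniform forces leaves the action undetermined. At finite temperature the Paley-Wiener integral separates the friction laws for which this happens from those for which it does not.

Two questions remain open: whether condition (14) can be removed for a spinless particle, and whether Section V A extends to zero temperature. Our results also concern the exact validity of the damped equation. A quantitative version would turn measured deviations from linear friction, for instance for a trapped impurity under spin-dependent forces, into bounds on the corrections to the action.
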